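\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,top=3.5cm,right=3.2cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}

\title{The droplet of two equal charges on the sphere: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Criado del Rey and Kuijlaars proved that the droplet of two sufficiently
large equal charges on the sphere is, in stereographic coordinates, the
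region inside an ellipse. We give a short and elementary proof.
Along a suitable family of ellipses the spherical area has a Poisson
kernel as its density. The Frostman inequality then reduces to Poisson's
inequality for a quadratic polynomial and the sub-mean value inequality
on a disk. The Frostman equality follows from the inequality by the
minimum principle.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Main result}

Let $\S^2 \subset \R^3$ be the unit sphere and $\lambda$ its area measure,
scaled to have mass one. The restriction of $\lambda$ to a set $D$ is
written $\lambda_D$, and
\[
U^{\mu}(x) = \int \log \frac{1}{\|x-y\|} \, d\mu(y)
\]
is the logarithmic potential of a measure $\mu$. Two charges of size $a>0$
at distinct points $p_1, p_2 \in \S^2$ create the external field
\begin{equation} \label{eq:Q}
Q(x) = a \log \frac{1}{\|x-p_1\|} + a \log \frac{1}{\|x-p_2\|}.
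\end{equation}
Exactly one probability measure $\mu_Q$ on $\S^2$ minimizes
$\int U^{\mu} d\mu + 2 \int Q \, d\mu$. This is the \emph{equilibrium
measure}, and its support is the \emph{droplet}.

We identify $\mu_Q$ by Frostman's criterion: if a probability measure $\mu$
of finite logarithmic energy satisfies
\begin{equation} \label{eq:frostman}
\begin{cases}
U^{\mu} + Q = \ell & \text{ on } \supp(\mu), \\
U^{\mu} + Q \geq \ell & \text{ on } \S^2,
\end{cases}
\end{equation}
for a real constant $\ell$, then $\mu = \mu_Q$. See
\cite[Theorem I.3.3]{ST} for the planar statement and
\cite[Section 2.1]{LD} for its transfer to the sphere.

Let $\phi(x_1,x_2,x_3) = (x_1+ix_2)/(1-x_3)$ be the stereographic projection
from the north pole. After a rotation we have
\[
\phi(p_1) = ib, \qquad \phi(p_2) = -ib, \qquad b \geq 1.
\]
Brauchart, Dragnev, Saff and Womersley \cite{BDSW} showed that for
$a \leq a_{cr} = (b^2-1)^{-1}$ the droplet is obtained by removing two
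spherical caps from $\S^2$. If $b=1$, this covers every $a$. The remaining
case was settled by Criado del Rey and Kuijlaars \cite[Theorem 1.1]{CK1},
and our purpose is to give a simpler proof of their theorem.

\begin{theorem} \label{thm:main}
Let $b > 1$ and $a > a_{cr}$. Let $\Omega$ be the set of $z \in \C$ with
\begin{equation} \label{eq:ellipse}
\frac{2(b^2a-a-1)}{b^2+1} (\Re z)^2 + \frac{2(b^2a+a+1)}{b^2-1} (\Im z)^2 \leq 1,
\end{equation}
and put $D = \phi^{-1}(\Omega)$. Then $\mu_Q = (1+2a) \lambda_D$.
In particular, the droplet is $D$.
\end{theorem}

The proof in \cite{CK1} starts by solving an equilibrium problem on the real
line, which yields a mother body for $D$. A Schwarz function identity and
a residue calculation then give the equality in \eqref{eq:frostman}, and the
inequality is obtained afterwards by varying $a$.

Other routes to the ellipse are known. Gustafsson and Tkachev
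\cite[Example 3]{GT} had shown by residues that the exterior of an ellipse is
a two point quadrature domain for the spherical measure, and it is noted in
\cite{CK2} that the theorem can be deduced from this. Legg and Dragnev
\cite{LD} proved that for any finite set of charges the complement of the
droplet projects to a union of quadrature domains, and they obtain a Neumann
oval, which is an inverted ellipse, for two equal charges. Byun, Forrester and
Lahiry \cite[Section 2.2]{BFL} recover \eqref{eq:ellipse} from a conformal
map and the Cauchy--Pompeiu formula. All of these work from the equality
in \eqref{eq:frostman} or the corresponding quadrature identity, and
they must match the parameters of a Schwarz function or a conformal map with
the charges. A verification of \eqref{eq:frostman} along these lines
needs a separate argument for the inequality, such as the analysis of critical
points carried out for a related model in \cite[Section 6]{BCM}.

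\subsection{A sub-mean value inequality}

We prove the inequality first. Write $m = \phi_*(\lambda)$ for the spherical
measure on $\C$.

\begin{proposition} \label{prop:submean}
In the setting of Theorem \ref{thm:main}, every $z \in \C$ satisfies
\begin{equation} \label{eq:submean}
\int_{\C \setminus \Omega} \log \left| 1 - \frac{z^2}{\zeta^2} \right| dm(\zeta)
\geq \frac{2a}{1+2a} \log \left| 1 + \frac{z^2}{b^2} \right|.
\end{equation}
\end{proposition}

The difference of the two sides is harmonic inside the ellipse and vanishes
at $z=0$, so \eqref{eq:submean} forces equality there. This gives both lines
of \eqref{eq:frostman}. We need no Schwarz function, no residues and no
parameters to solve for. We also do not need the mother body, and the results
of \cite{CK1} about it are not reproved here.

Two ideas in the proof are borrowed. The first is to let the ellipse grow
with $t = 1/(1+2a)$ until it becomes a strip. This is done in
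\cite[Section 6]{CK1}, where the infinitesimal layers are recognized as
balayage measures by differentiating the already established Frostman
equality. The second is that integrating harmonic measures over time gives
an inequality for subharmonic functions. This is classical for Hele-Shaw
flow, see \cite{Ri} for the conservation of moments and
\cite[Section 8]{RWN} for the inequality. What we add is a direct description
of the layers, in \eqref{eq:layers} and \eqref{eq:W} below, which makes the
prior proof of the equality unnecessary.

\subsection{Overview}

In section \ref{sec:prep} we rewrite \eqref{eq:ellipse} in terms of a Poisson
kernel. Proposition \ref{prop:submean} is proved in section \ref{sec:prop}
and Theorem \ref{thm:main} in section \ref{sec:thm}. Apart from Frostman's
criterion we use only textbook properties of harmonic and subharmonic
functions, as found in \cite[Chapters 1 and 2]{Ra}.

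\section{Preparation for the proofs} \label{sec:prep}

\subsection{Stereographic projection}

For $z = \phi(x)$ and $\zeta = \phi(y)$ one has the standard formulas
\begin{equation} \label{eq:stereo}
\|x-y\| = \frac{2|z-\zeta|}{\sqrt{1+|z|^2}\sqrt{1+|\zeta|^2}},
\qquad dm(\zeta) = \frac{dA(\zeta)}{\pi(1+|\zeta|^2)^2},
\end{equation}
where $dA$ is planar area. We use the coordinates
$\theta = \arg \zeta \in [0,2\pi)$ and $s = |\zeta|^2/(1+|\zeta|^2) \in [0,1)$,
in which
\begin{equation} \label{eq:coordinates}
dm = ds \, \frac{d\theta}{2\pi}, \qquad
\frac{1}{\zeta^2} = e^{-2i\theta} \left( \frac{1}{s} - 1 \right).
\end{equation}

\subsection{A family of ellipses}

Put
\[
k = \frac{1}{b^2}, \qquad t_{cr} = \frac{1-k}{1+k} = \frac{b^2-1}{b^2+1},
\qquad t = \frac{1}{1+2a}.
\]
The assumption $a > a_{cr}$ says that $t < t_{cr}$. Let
\begin{equation} \label{eq:P}
P(\theta) = \frac{1-k^2}{|e^{-2i\theta}-k|^2}
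= \frac{1}{t_{cr} \cos^2 \theta + t_{cr}^{-1} \sin^2 \theta}.
\end{equation}
This is the Poisson kernel of the unit disk for the point $k$, evaluated at
$e^{-2i\theta}$. So $P$ has mean value one, and for every polynomial $f$
Poisson's inequality for the subharmonic function $\log|f|$ reads
\begin{equation} \label{eq:poisson}
\int_0^{2\pi} \log \left| f(e^{-2i\theta}) \right| P(\theta) \frac{d\theta}{2\pi}
\geq \log |f(k)|.
\end{equation}
For $0 < u \leq t_{cr}$ define
\[
\Omega(u) = \{ \zeta \in \C : s \leq u P(\theta) \}.
\]

\begin{lemma} \label{lem:ellipses}
We have $m(\Omega(u)) = u$. Moreover $\Omega(t) = \Omega$, and
$\Omega(t_{cr})$ is the strip $|\Im \zeta| \leq \frac12 (b-b^{-1})$.
\end{lemma}

\begin{proof}
Since $uP \leq 1$ and $P$ has mean value one, \eqref{eq:coordinates} gives
$m(\Omega(u)) = u$. Multiplying $s/P(\theta) \leq u$ by $(1+|\zeta|^2)/u$
and using \eqref{eq:P}, we see that $\Omega(u)$ is given by
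\[
\left( \frac{t_{cr}}{u} - 1 \right) (\Re \zeta)^2
+ \left( \frac{1}{u \, t_{cr}} - 1 \right) (\Im \zeta)^2 \leq 1.
\]
For $1/u = 1+2a$ the two coefficients are those of \eqref{eq:ellipse}.
For $u = t_{cr}$ they are $0$ and $4b^2/(b^2-1)^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:submean}} \label{sec:prop}

Fix $z \in \C$ and let $h(\zeta) = \log |1 - z^2/\zeta^2|$. This function is
even, subharmonic on $\C \setminus \{0\}$, and $m$-integrable. We have to show that
\[
\int_{\C \setminus \Omega(t)} h \, dm \geq (1-t) \, h(ib),
\]
and we split the integral along the boundary of the strip $\Omega(t_{cr})$.

\subsection{Outside the strip}

By Lemma \ref{lem:ellipses}, the complement of the strip consists of the
half-plane
\[
H = \{ \zeta : |\zeta - ib| < |\zeta + ib^{-1}| \}
\]
and its reflection $-H$, each of measure $(1-t_{cr})/2$. The M\"obius map
$w = (\zeta - ib)/(1-ib\zeta)$ is a rotation of the sphere, so it preserves $m$.
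It takes $H$ to the disk $|w| < 1/b$ and $ib$ to its center. On that disk $m$
is radial and $h$ is a subharmonic function of $w$. The sub-mean value
inequality therefore gives $\int_H h \, dm \geq m(H) h(ib)$. Since $h$ is even,
\begin{equation} \label{eq:outside}
\int_{\C \setminus \Omega(t_{cr})} h \, dm \geq (1-t_{cr}) \, h(ib).
\end{equation}

\subsection{Between the ellipse and the strip}

On $\Omega(t_{cr}) \setminus \Omega(t)$ we substitute $s = uP(\theta)$,
with $t < u \leq t_{cr}$. Then
\begin{equation} \label{eq:layers}
dm = P(\theta) \frac{d\theta}{2\pi} \, du.
\end{equation}
For $v = e^{-2i\theta}$ we have $v|v-k|^2 = (v-k)(1-kv)$. Hence, by
\eqref{eq:coordinates} and \eqref{eq:P},
\begin{equation} \label{eq:W}
\frac{1}{\zeta^2} = \frac{v}{uP(\theta)} - v = W_u(v),
\qquad \text{where} \quad W_u(v) = \frac{(v-k)(1-kv)}{u(1-k^2)} - v.
\end{equation}
The polynomial $W_u$ satisfies $W_u(k) = -k = (ib)^{-2}$, \emph{whatever the
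value of $u$}. Applying \eqref{eq:poisson} to $f = 1 - z^2 W_u$ for each $u$,
we obtain
\begin{align} \nonumber
\int_{\Omega(t_{cr}) \setminus \Omega(t)} h \, dm
& = \int_t^{t_{cr}} \int_0^{2\pi}
\log \left| 1 - z^2 W_u(e^{-2i\theta}) \right| P(\theta) \frac{d\theta}{2\pi} \, du \\
& \geq (t_{cr} - t) \, h(ib). \label{eq:between}
\end{align}
The sum of \eqref{eq:outside} and \eqref{eq:between} is \eqref{eq:submean}. \qed

\section{Proof of Theorem \ref{thm:main}} \label{sec:thm}

By Lemma \ref{lem:ellipses}, $\mu = t^{-1} \lambda_D = (1+2a) \lambda_D$ is a
probability measure with support $D$. Its density is bounded, so $U^{\mu}$ is
continuous and $\mu$ has finite energy. Since $ta = (1-t)/2$, we have
\[
t \, (U^{\mu} + Q) = U^{\lambda} - U^{\nu}, \qquad \text{where} \quad
\nu = \lambda_{\S^2 \setminus D} - \frac{1-t}{2} (\delta_{p_1} + \delta_{p_2}).
\]
Here $U^{\lambda}$ is constant by rotation invariance, and $\nu$ has total mass zero.

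Let $x_0 = \phi^{-1}(0)$ be the south pole and $\ell = U^{\mu}(x_0) + Q(x_0)$.
For $z = \phi(x) \in \C$ and $\zeta = \phi(y)$, formula \eqref{eq:stereo} gives
\[
\log \frac{\|x-y\|}{\|x_0-y\|}
= \log \left| 1 - \frac{z}{\zeta} \right| - \frac12 \log (1+|z|^2).
\]
When we integrate with respect to $d\nu(y)$ the last term drops out. We find
$t \, (U^{\mu}(x) + Q(x) - \ell) = F(z)$, with
\[
F(z) = \int_{\C \setminus \Omega} \log \left| 1 - \frac{z}{\zeta} \right| dm(\zeta)
- \frac{1-t}{2} \log \left| 1 + \frac{z^2}{b^2} \right|.
\]
Both $\Omega$ and $m$ are invariant under $\zeta \mapsto -\zeta$, so the
integral is half of the one in \eqref{eq:submean}. Thus
Proposition \ref{prop:submean} says that $F \geq 0$ on $\C$.

The function $F$ is harmonic in the interior of $\Omega$. Indeed, the points
$\pm ib \in \pm H$ lie outside $\Omega$, while the integrand is harmonic in $z$
and is bounded uniformly for $\zeta \notin \Omega$ and $z$ in a compact subset
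of the interior. Since $F(0) = 0$, the minimum principle gives $F = 0$
throughout the interior of $\Omega$.

Finally, $U^{\mu} + Q$ is continuous away from $p_1$ and $p_2$. So the equality
$U^{\mu} + Q = \ell$ extends to $\partial D$, and the inequality
$U^{\mu} + Q \geq \ell$ extends to the north pole. This is
\eqref{eq:frostman}, and therefore $\mu = \mu_Q$. \qed

\begin{remark}
The map $\zeta \mapsto X + iY = \sqrt{s} \, e^{i\theta}$ is, up to scale,
Lambert's equal-area projection centered at the south pole. It sends $\Omega(t)$ to
$\{ t_{cr} X^2 + t_{cr}^{-1} Y^2 \leq t \}$. In this chart the droplets for
different $a > a_{cr}$ are dilates of a single ellipse, which is why the
density in \eqref{eq:layers} does not depend on $u$.
\end{remark}

\end{document}
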